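\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PowWP}{\textup{\textsc{PowerWP}}}
\newcommand{\KP}{\textup{\textsc{Knapsack}}}
\newcommand{\ExpEq}{\textup{\textsc{ExpEq}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Power words and knapsack in wreath products:\\
a nilpotency dichotomy and Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

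\begin{document}
\maketitle

\begin{abstract}
Figelius, Ganardi, Lohrey and Zetzsche showed that the power word problem is in $\TC^0$ for $G \wr \Z$ with $G$ nilpotent, for iterated wreath products of free abelian groups, and for free solvable groups. We extend this bound to all iterated wreath products $N_1 \wr (N_2 \wr \cdots)$ of finitely generated nilpotent groups and to all free polynilpotent groups. We also prove a converse: under the exponential time hypothesis, for an arbitrary finitely generated group $G$, the power word problem for $G \wr \Z$ can be solved in polynomial time only if $G$ is nilpotent. For the solvable groups $(\Z_p \wr \Z) \wr \Z$ we show that the power word problem is $\coNP$-complete and the knapsack problem is $\Sigma_2^p$-complete. Finally, we prove that every solvable system of exponent equations over Thompson's group $V$ has a solution of polynomial bit length. It follows that the knapsack problem is $\Sigma_2^p$-complete for Thompson's groups $F$, $T$ and $V$. For $F$ this was conjectured by Figelius et al.
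\end{abstract}

\section{Introduction}

Dehn's word problem asks whether a product of generators of a finitely generated (f.g.) group is trivial. For many groups it is now known to have very low complexity. The picture can change when the product contains large powers, whose exponents are either written in binary or unknown. Wreath products give simple examples of this effect. They were studied from this point of view by Figelius, Ganardi, Lohrey and Zetzsche \cite{FGLZ20}, whose results are our starting point.

\subparagraph{Knapsack problems.}
Myasnikov, Nikolaev and Ushakov \cite{MNU15} introduced the problem $\KP(G)$ of deciding whether an equation $u_1^{x_1} \cdots u_d^{x_d} = v$ over $G$, with distinct variables $x_i$, has a solution in $\N$. Allowing repeated variables and systems of equations gives the problem $\ExpEq(G)$. The following results are relevant here.
\begin{itemize}
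\item Knapsack is undecidable for some nilpotent groups of class two, and decidable for all co-context-free groups \cite{KLZ16}. The latter include Thompson's groups $F \le T \le V$ \cite{LS07}.
\item $\KP(G \wr \Z)$ is $\NP$-complete if $G \neq 1$ is f.g.~abelian \cite{GKLZ18} or finite nilpotent \cite{FGLZ20}. The wreath products with a decidable knapsack problem are characterized in \cite{BGZ21}.
\item $\KP(G \wr \Z)$ is $\Sigma_2^p$-hard if $G$ is uniformly SENS \cite{FGLZ20}. This condition from \cite{BFLW20} is a strong form of non-solvability. As a consequence $\KP(F)$ is $\Sigma_2^p$-hard, and it is conjectured in \cite{FGLZ20} to be $\Sigma_2^p$-complete.
\end{itemize}

\subparagraph{Power word problems.}
The problem $\PowWP(G)$ of Lohrey and Wei{\ss} \cite{LW19} is to decide whether $u_1^{k_1} \cdots u_d^{k_d} = 1$ in $G$, for words $u_i$ and binary encoded integers $k_i$. It lies in $\TC^0$ for f.g.~nilpotent groups \cite{LW19} and for solvable Baumslag--Solitar groups \cite{GLZ}; see \cite{LSW} for further classes. The two $\TC^0$ theorems of \cite{FGLZ20} cover $G \wr \Z$ for f.g.~nilpotent $G$, and the groups $\Z^r \wr (\Z^r \wr \cdots)$, which contain the free solvable groups. So the first theorem needs the right factor $\Z$, and the second needs abelian factors.

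In the other direction, $\PowWP(G \wr \Z)$ is $\coNP$-hard for uniformly SENS groups $G$ \cite{FGLZ20}. The conference version of \cite{FGLZ20} asks what happens if $G$ is finite and solvable but not nilpotent. It observes that lower bounds for checking identities in $G$ carry over. Under the exponential time hypothesis (ETH) such bounds hold for Fitting length at least three \cite{Wei20,IKKW}; see also \cite{IKKW22} for programs over finite groups. This approach does not reach a group like $S_3$, whose identities can be checked in polynomial time \cite{BL04}.

\subparagraph{Main results.}
Our first result contains both $\TC^0$ theorems of \cite{FGLZ20}. All factors may be non-abelian and may have torsion.

\begin{theorem}\label{thm:iterated}
For all f.g.~nilpotent groups $N_1, \dots, N_k$, the power word problem for
$N_1 \wr (N_2 \wr ( \cdots \wr N_k) \cdots )$ is in $\TC^0$.
\end{theorem}

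Let $R_0$ be a free group of finite rank, let $c_1, \dots, c_k \ge 1$, and put $R_i = \gamma_{c_i+1}(R_{i-1})$, where $\gamma_j$ refers to the lower central series. Then $R_0/R_k$ is a \emph{free polynilpotent group}. The free solvable groups are the case $c_1 = \dots = c_k = 1$.

\begin{theorem}\label{thm:polynilpotent}
The power word problem for every free polynilpotent group is in $\TC^0$.
\end{theorem}

For inputs without binary exponents, iterated wreath products of nilpotent groups are treated in $\TC^0$ in \cite{MW17}. The ordinary word problem for free polynilpotent groups is solved in polynomial time in \cite{OS}.

Next we show that nilpotency of the left factor is necessary. The following theorem assumes nothing else about $G$, not even a decidable word problem.

\begin{theorem}\label{thm:lower}
Let $G$ be a f.g.~group that is not nilpotent. From a 3-CNF formula $\varphi$ with $n$ clauses one can compute in time $2^{\Oh(\sqrt n)}$ a power word $w$ and a knapsack expression $E$ over $G \wr \Z$ such that
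\[ \varphi \text{ is unsatisfiable} \iff w = 1 \iff E \text{ has a solution}. \]
\end{theorem}

This gives a dichotomy, which under ETH answers the question mentioned above.

\begin{corollary}\label{cor:dichotomy}
Let $G$ be any f.g.~group. Let $H$ be $\Z$ or any other infinite group from Theorem~\ref{thm:iterated} or~\ref{thm:polynilpotent}. If $G$ is nilpotent, then $\PowWP(G \wr H)$ is in $\TC^0$. Otherwise it cannot be solved in time $\ell^{o(\log \ell)}$ on inputs of length $\ell$, unless ETH fails.
\end{corollary}

Theorem~\ref{thm:lower} also gives a converse to the $\NP$ bound of \cite{FGLZ20}. Assume that unsatisfiability of 3-CNF formulas with $n$ clauses cannot be certified in nondeterministic time $2^{o(n)}$. Then for finite $G$, the problem $\KP(G \wr \Z)$ is in $\NP$ if and only if $G$ is nilpotent.

The $\coNP$- and $\Sigma_2^p$-hardness theorems of \cite{FGLZ20} require a non-solvable left factor. We obtain the same lower bounds for a metabelian one. Write $\Z_p = \Z/p\Z$.

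\begin{theorem}\label{thm:lamplighter}
Let $p \ge 2$ and $W = (\Z_p \wr \Z) \wr \Z$. Then $\PowWP(W)$ is $\coNP$-complete and $\KP(W)$ is $\Sigma_2^p$-complete.
\end{theorem}

Thus the bracketing in Theorem~\ref{thm:iterated} matters: for $\Z_p \wr (\Z \wr \Z)$ the power word problem is in $\TC^0$. Our last result proves the conjecture on Thompson's group $F$.

\begin{theorem}\label{thm:thompson}
Every solvable system of exponent equations over $V$ of length $n$ has a solution whose entries are at most $2^{\Oh(n^4 \log n)}$. For $G \in \{F,T,V\}$, the problems $\KP(G)$ and $\ExpEq(G)$ are $\Sigma_2^p$-complete.
\end{theorem}

The closest earlier bound that we know is due to Bishop, Bodart, Issini and Perego \cite{BBIP}. They show that the largest finite order of an element $u \in V$ of length at most $n$ is $2^{\Theta(n^2)}$. This concerns the one-variable equation $u^x u = 1$, and shows that solutions of exponential size are unavoidable.

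\section{Preliminaries}

We write $[a,b]$ and $[a,b)$ for intervals of integers. For a statement $P$, the number $\llbracket P \rrbracket$ is $1$ if $P$ holds and $0$ otherwise.

\subparagraph{Complexity theory.}
By $\TC^0$ we mean $\mathsf{DLOGTIME}$-uniform $\TC^0$. Iterated addition, iterated multiplication, division and sorting of binary numbers are in $\TC^0$ \cite{HAB02,Vol99}. We may compose a constant number of $\TC^0$ computations and run polynomially many of them in parallel. By the sparsification lemma \cite{IPZ01}, ETH implies that satisfiability of 3-CNF formulas with $n$ clauses cannot be decided in time $2^{o(n)}$. The following problem is $\Sigma_2^p$-complete \cite{Sto76}: given a 3-CNF formula in which some variables are marked as existential, is there an assignment of the existential variables that has no satisfying extension?

\subparagraph{Linear inequalities.}
The next bound does not depend on the number of inequalities.

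\begin{lemma}[\cite{GS78}]\label{lem:ilp}
Consider a system of linear inequalities in $d$ variables whose coefficients and constant terms are integers of absolute value at most $C \ge 1$. If it has a solution in $\N^d$, then it has one with entries at most $(d+2)!\,C^{d+1}$.
\end{lemma}

\section{Groups}

Generating sets are finite and closed under inverses. We use $[g,h] = g^{-1}h^{-1}gh$ and $[g_1, \dots, g_k] = [[g_1, \dots, g_{k-1}],g_k]$. The lower central series is $\gamma_1(G) = G$, $\gamma_{k+1}(G) = [\gamma_k(G),G]$. If $\Sigma$ generates $G$, then $\gamma_k(G)$ is the normal closure of the commutators $[a_1, \dots, a_k]$ with $a_i \in \Sigma$.

A f.g.~nilpotent group $N$ is residually finite, its torsion subgroup is finite, and the quotient by the torsion subgroup embeds into a unitriangular group $\UT_q(\Z)$ \cite{KM79}. Hence
\begin{equation}\label{eq:UT}
N \le \UT_q(\Z) \times Q \quad \text{for some $q$ and some finite group $Q$.}
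\end{equation}

\subsection{Commensurable and independent elements}

Elements $g,h$ are \emph{commensurable} if $g^s = h^t$ for some nonzero integers $s,t$. As in \cite{FGLZ20}, a f.g.~group is \emph{c-tame} if for commensurable $g,h$ of infinite order one can choose $|s|$ and $|t|$ polynomially bounded in the word lengths of $g$ and $h$.

For $r \in \{1,2\}$ we call $g_1, \dots, g_r$ \emph{independent} if $g_1^{x_1} \cdots g_r^{x_r} = 1$ holds only for $x_1 = \dots = x_r = 0$. This means that the $g_i$ have infinite order and, if $r = 2$, are not commensurable. In that case each equation $g_1^{x_1} \cdots g_r^{x_r} = h$ has at most one solution in $\Z^r$.

\subsection{Wreath products}

To prove Theorems~\ref{thm:iterated} and~\ref{thm:polynilpotent} together, we generalize the restricted wreath product $N \wr H$. Fix $c \ge 1$ and let $\Omega = (H \cup \{\infty\})^c$. The group $H$ acts on $\Omega$ by left multiplication in every entry, where $h \infty = \infty$. Let $N^\Omega \rtimes H$ be the group of all pairs $(f,h)$ with $f \colon \Omega \to N$ and $h \in H$, with the product
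\[ (f_1,h_1)(f_2,h_2) = (f,h_1h_2), \qquad f(\bm p) = f_1(\bm p) f_2(h_1^{-1}\bm p). \]
We write its elements as $g = (\tau(g),\sigma(g))$. For $g \in N$ and $j \in [1,c]$ define $g_{(j)} \in N^\Omega$ by $g_{(j)}(\bm p) = g^{\llbracket p_j = 1 \rrbracket}$. Let $N \wr_c H$ be the subgroup generated by $H$ and all $g_{(j)}$. Then $N \wr_1 H \cong N \wr H$.

We generate $N \wr_c H$ by the generators of $H$ and the \emph{lamp letters} $g_{(j)}$, where $g$ is a generator of $N$. The \emph{cursor positions} of a word $w$ are the $\sigma$-values of its prefixes. To compute $\tau(w)(\bm p)$, read $w$ from left to right and multiply by $g$ whenever a letter $g_{(j)}$ is read with the cursor at $p_j$. In particular, an entry of $\bm p$ that is not a cursor position can be replaced by $\infty$ without changing the value.

We call $\bm p$ a \emph{witness} for $w$ if $\tau(w)(\bm p) \neq 1$. At least one entry of a witness is a cursor position of $w$. If $\sigma(f) = 1$, then $\tau(gfg^{-1})(\bm p)$ is a conjugate of $\tau(f)(\sigma(g)^{-1}\bm p)$. Therefore, for $\sigma(f)=1$,
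\begin{equation}\label{eq:conj}
\bm p \text{ is a witness for } gfg^{-1} \iff \sigma(g)^{-1} \bm p \text{ is a witness for } f .
\end{equation}

The next lemma is a variant of Shmel'kin's embedding into a verbal wreath product \cite{Shm65}.

\begin{lemma}\label{lem:shmelkin}
Let $R$ be a normal subgroup of the free group $R_0$ on $x_1, \dots, x_r$, and let $H = R_0/R$. Let $N$ be the free nilpotent group of class $c$ on generators $y_{i,j}$ with $i \in [1,r]$, $j \in [1,c]$. Then $R_0/\gamma_{c+1}(R)$ embeds into $N \wr_c H$.
\end{lemma}

\begin{proof}
Define $\phi \colon R_0 \to N \wr_c H$ by $\phi(x_i) = (y_{i,1})_{(1)} \cdots (y_{i,c})_{(c)} \cdot x_iR$. Clearly $\ker \phi \le R$. Let $E$ be the free group on the edges $(h,i)$ of the Cayley graph of $H$, where $(h,i)$ leads from $h$ to $hx_i$. Sending $w \in R$ to the closed path $\hat w$ that it traces from $1$ is a homomorphism $R \to E$. We have $\tau(\phi(w))(\bm p) = \pi_{\bm p}(\hat w)$, where $\pi_{\bm p} \colon E \to N$ maps $(h,i)$ to $\prod_{j : p_j = h} y_{i,j}$.

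Every $\pi_{\bm p}$ kills $\gamma_{c+1}(E)$. Conversely, let $v \in E \setminus \gamma_{c+1}(E)$. By Magnus' theorem \cite[Chapter~5]{MKS66}, this is equivalent to the occurrence of a monomial of degree between $1$ and $c$ in the Magnus expansion of $v$. The edges in this monomial start in $s \le c$ distinct vertices $p_1, \dots, p_s$. Deleting from $v$ all edges that start elsewhere does not change the coefficient of the monomial. For $\bm p = (p_1, \dots, p_s, \infty, \dots, \infty)$, the map $\pi_{\bm p}$ performs this deletion and sends the other edges to distinct free generators of $N$. Hence $\pi_{\bm p}(v) \neq 1$.

So $\ker \phi = \{ w \in R \mid \hat w \in \gamma_{c+1}(E) \}$. Choose representatives $t_h \in R_0$ for $h \in H$ with $t_1 = 1$. Then $(h,i) \mapsto t_h x_i t_{hx_i}^{-1}$ defines a homomorphism $E \to R$ that maps $\hat w$ to $w$. Thus $\ker \phi = \gamma_{c+1}(R)$.
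\end{proof}

\subsection{Knapsack and power word problem}

An \emph{exponent expression} over $G$ has the form $v_0 u_1^{x_1} v_1 \cdots u_d^{x_d} v_d$, with words $v_i$, non-empty words $u_i$ and variables $x_i$. Its length is the total length of these words. It is a \emph{knapsack expression} if the variables are distinct. A \emph{solution} assigns natural numbers to the variables such that the expression evaluates to $1$. The problem $\KP(G)$ asks whether a knapsack expression has a solution, and $\ExpEq(G)$ asks whether finitely many exponent expressions have a common solution.

A \emph{power word} is a product $u_1^{k_1} \cdots u_d^{k_d}$ with words $u_i$ and binary encoded $k_i \in \Z$. The problem $\PowWP(G)$ asks whether it is trivial. A \emph{word} is always written out letter by letter.

\subsection{Tame groups}

The proof of Theorem~\ref{thm:iterated} is an induction, which needs a stronger hypothesis than an easy power word problem. We call a f.g.~group $H$ \emph{tame} if it has the following properties.
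\begin{enumerate}[(T1)]
\item There is $e \ge 1$ such that $h^e = 1$ for all $h \in H$ of finite order.
\item $H$ is c-tame.
\item $\PowWP(H)$ is in $\TC^0$.
\item Given independent words $u_1, \dots, u_r$ with $r \in \{1,2\}$ and a power word $w$, one can decide in $\TC^0$ whether $u_1^{x_1} \cdots u_r^{x_r} = w$ has a solution in $\Z^r$, and compute it in binary.
\end{enumerate}
The trivial group is tame, and so is every f.g.~subgroup of a tame group. The case $r = 1$ of (T4) is essentially the power compressed power problem of \cite{FGLZ20}. We need $r = 2$ because the left factor is not abelian: we have to find the points where two non-parallel walks of the cursor cross.

\begin{lemma}\label{lem:two}
Let $H$ be tame, let $u,v$ be words of infinite order, and let $w$ be a power word. The set $S = \{ (x,y) \in \Z^2 \mid u^x = w v^y \}$ is empty, a single point, or of the form $(x_0,y_0) + \Z (s,t)$, where $s > 0$ and $t \neq 0$ are polynomially bounded in $|uv|$. This description can be computed in $\TC^0$.
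\end{lemma}

\begin{proof}
The set $S$ is empty or a coset of the subgroup $S_1 = \{ (x,y) \mid u^x = v^y \}$. Both projections $S_1 \to \Z$ are injective, so $S_1$ is cyclic. By (T2) it has a polynomially bounded generator $(s,t)$, which we find by exhaustive search using (T3). If $S_1 = 0$, we apply (T4) with $r = 2$. Otherwise we may assume $s > 0$, and we apply (T4) with $r = 1$ for each $x \in [0,s)$.
\end{proof}

\section{Wreath products with nilpotent left factors}

This section is devoted to the following transfer result.

\begin{theorem}\label{thm:transfer}
If $N$ is f.g.~nilpotent, $H$ is tame and $c \ge 1$, then $N \wr_c H$ is tame.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:iterated} and~\ref{thm:polynilpotent}]
Start with the trivial group. Applying Theorem~\ref{thm:transfer} $k$ times with $c = 1$ shows that the groups in Theorem~\ref{thm:iterated} are tame. If $R_0/R_{i-1}$ is tame, then so is $R_0/R_i$, by Lemma~\ref{lem:shmelkin} and Theorem~\ref{thm:transfer} with $c = c_i$. Hence free polynilpotent groups are tame as well.
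\end{proof}

For the rest of the section we fix $N$, $H$, $c$, the number $e$ from (T1), and $W = N \wr_c H$.

\subsection{Periodic functions on cells}

Figelius et al.\ \cite[Section~4.1]{FGLZ20} prove that there is a polynomial $D$, depending on $N$, with the following property. If $f$ is a pointwise product of any number of $N$-valued sequences of period at most $n$, then the shift of $f$ by $D(n)$ lies in the group generated by its shifts by $0, \dots, D(n)-1$. So if $D(n)$ consecutive values of $f$ are trivial, then all later values are trivial. As $f$ is periodic, this gives:

\begin{proposition}[\cite{FGLZ20}]\label{prop:recurrence}
Let $f \colon \Z \to N$ be a product of functions of period at most $n$. If $f$ is trivial at $D(n)$ consecutive integers, then $f$ is trivial everywhere.
\end{proposition}

We need a version in several variables. Let $1 \le k \le c$, and let $\mathcal L$ be a finite set of affine functions $\Z^k \to \Z$. A \emph{cell} of $\mathcal L$ is a maximal subset of $\Z^k$ on which each $\lambda \in \mathcal L$ has a constant sign in $\{-,0,+\}$. We write $\bar\lambda$ for the linear part of $\lambda$.

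\begin{lemma}\label{lem:cell}
Suppose that the coefficients of all $\bar\lambda$ with $\lambda \in \mathcal L$ have absolute value at most $n$. Let $f \colon \Z^k \to N$ be a product of functions, each of which depends on only one coordinate and has period at most $n$. Let $C$ be a finite cell on which $f$ is not identically $1$. Then there are $\bm m \in C$ and $\lambda_1, \dots, \lambda_k \in \mathcal L$ with linearly independent linear parts such that
\[ f(\bm m) \neq 1 \qquad\text{and}\qquad |\lambda_i(\bm m)| \le \Delta := c!\, n^c D(n) \quad \text{for all } i. \]
\end{lemma}

\begin{proof}
Let $U(\bm m)$ be the $\Q$-span of those $\bar\lambda$ for which $|\lambda(\bm m)| \le \Delta$. Among all $\bm m \in C$ with $f(\bm m) \neq 1$ choose one with $\dim U(\bm m)$ maximal. Suppose that this dimension is less than $k$. By Cramer's rule there is a nonzero $\bm z \in \Z^k$, with entries of absolute value at most $(c-1)!\,n^{c-1}$, on which all of $U(\bm m)$ vanishes. Let $t$ be the largest integer such that $\bm m' = \bm m + t \bm z$ lies in $C$ and $f(\bm m') \neq 1$. Then $U(\bm m) \subseteq U(\bm m')$.

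Assume that $\bm m' + D(n) \bm z \in C$. By convexity, $\bm m' + i \bm z \in C$ for all $i \in [1,D(n)]$, and $f$ is trivial at these points by the choice of $t$. The function $i \mapsto f(\bm m' + i \bm z)$ is a product of functions of period at most $n$. So Proposition~\ref{prop:recurrence} gives $f(\bm m') = 1$, which is false.

Hence some $\lambda \in \mathcal L$ has different signs at $\bm m'$ and $\bm m' + D(n) \bm z$. Then $\bar\lambda(\bm z) \neq 0$ and $|\lambda(\bm m')| \le D(n) |\bar\lambda(\bm z)| \le \Delta$. Thus $\bar\lambda \in U(\bm m') \setminus U(\bm m)$, contradicting the choice of $\bm m$.
\end{proof}

\subsection{Computing a witness}

Points of $\Omega$ are given as tuples whose entries are $\infty$ or power words over $H$.

\begin{proposition}\label{prop:witness}
Given a power word $w$ over $W$, the following can be done in $\TC^0$.
\begin{enumerate}[(i)]
\item For a given $\bm p \in \Omega$, compute a power word over $N$ for $\tau(w)(\bm p)$.
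\item Decide whether $w$ has a witness and, if so, compute one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w = u_1^{k_1} \cdots u_d^{k_d}$. After inverting some $u_i$, we have $k_i \ge 0$ for all $i$. An \emph{occurrence} is a pair $\nu = (i,\ell)$ such that the $\ell$-th letter of $u_i$ is a lamp letter. We denote this letter by $(g_\nu)_{(j_\nu)}$ and put $k_\nu = k_i$. Let $h_\nu$ be the $\sigma$-value of the first $\ell-1$ letters of $u_i$. Define the power word $a_\nu$ and the word $b_\nu$ by
\[ a_\nu = \sigma(u_1^{k_1} \cdots u_{i-1}^{k_{i-1}})\, h_\nu, \qquad b_\nu = h_\nu^{-1} \sigma(u_i) h_\nu . \]
After $k$ complete copies of $u_i$, the occurrence $\nu$ is read with the cursor at $a_\nu b_\nu^k$. Hence
\begin{equation}\label{eq:value}
\tau(w)(\bm p) = \prod_{i=1}^d \tau_i(\bm p), \qquad
\tau_i(\bm p) = \prod_{k=0}^{k_i-1} \ \prod_{\nu = (i,\ell)} g_\nu^{\llbracket a_\nu b_\nu^k = p_{j_\nu} \rrbracket},
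\end{equation}
where the innermost product is ordered by $\ell$. We call $i$ and its occurrences \emph{stationary} if $\sigma(u_i)^e = 1$, and \emph{moving} otherwise. For moving $\nu$ the element $b_\nu$ has infinite order.

We first prove (i). If $i$ is stationary, the innermost product depends only on $k \bmod e$ and can be computed with (T3). So $\tau_i(\bm p) = v^{\lfloor k_i/e \rfloor} v'$ for words $v,v'$ that we can compute. If $i$ is moving, then for each $\nu = (i,\ell)$ at most one $k$ satisfies $a_\nu b_\nu^k = p_{j_\nu}$, and (T4) finds it. We keep the occurrences with $k \in [0,k_i)$ and sort them by $(k,\ell)$. This yields a word for $\tau_i(\bm p)$.

For (ii) we compute polynomially many candidates that include a witness if there is one. This suffices by (i), because $\PowWP(N)$ is in $\TC^0$ \cite{LW19}. Let
\[ K = \{\infty\} \cup \{ a_\nu b_\nu^k \mid \nu \text{ stationary},\ k \in [0,e) \}. \]
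If there is a witness, then there is a witness $\bm p^*$ each of whose entries either lies in $K$, or lies outside $K$ and equals $a_\mu b_\mu^m$ for some moving $\mu$ and $m \in [0,k_\mu)$. Indeed, by \eqref{eq:value} all other entries can be replaced by $\infty$.

Accordingly, we choose for each $j \in [1,c]$ either an element $p_j \in K$ or a moving occurrence $\mu_j$. Since $c$ is fixed, we can treat all choices in parallel. Consider a choice that fits $\bm p^*$, and let $J$ be the set of indices of the second kind. If $J = \emptyset$, the choice itself is a candidate. Otherwise, for $\bm m \in \Z^J$ define $\bm p(\bm m)$ by $p_j(\bm m) = a_{\mu_j} b_{\mu_j}^{m_j}$ for $j \in J$ and $p_j(\bm m) = p_j$ for $j \notin J$. Write $\bm p^* = \bm p(\bm m^*)$.

Let $\nu$ be moving and $j = j_\nu$. We solve the equation $a_\nu b_\nu^k = p_j(\bm m)$, using (T4) if $j \notin J$ and Lemma~\ref{lem:two} if $j \in J$. If there is no solution (for instance if $p_j = \infty$), we discard $\nu$. Otherwise we obtain an affine function $T_\nu$ and a condition $P_\nu$ such that for all $k \in \Z$ and $\bm m \in \Z^J$,
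\[ a_\nu b_\nu^k = p_j(\bm m) \iff P_\nu(\bm m) \text{ and } k = T_\nu(\bm m). \]
There are three cases, with binary encoded integers $x_\nu, y_\nu$:
\begin{enumerate}[(a)]
\item $P_\nu$ is always true, and $T_\nu = y_\nu$;
\item $P_\nu$ is $m_j = x_\nu$, and $T_\nu = y_\nu$;
\item $P_\nu$ is $m_j \equiv x_\nu \pmod{s_\nu}$, and $T_\nu = y_\nu + t_\nu (m_j - x_\nu)/s_\nu$, where $s_\nu > 0$ and $t_\nu$ are polynomially bounded.
\end{enumerate}
Put $s_\nu = 1$ in cases (a) and (b). Let $\mathcal L$ consist of the following functions of $\bm m$:
\begin{itemize}
\item $m_j$ and $m_j - k_{\mu_j}$ for $j \in J$;
\item $m_j - \kappa$ for all $j \in J$ and $\kappa \in \Z$ with $a_{\mu_j} b_{\mu_j}^\kappa \in K$ (these $\kappa$ are found with (T4));
\item $m_{j_\nu} - x_\nu$ for all $\nu$ in case (b);
\item $s_\nu T_\nu$, $s_\nu (T_\nu - k_\nu)$ and $s_\nu s_{\nu'} (T_\nu - T_{\nu'})$ for all remaining moving $\nu,\nu'$.
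\end{itemize}
These are polynomially many integer affine functions with polynomially bounded linear parts.

Let $C$ be the cell of $\bm m^*$. It is finite by the first item. By the second item, $p_j(\bm m) \notin K$ for all $j \in J$ and $\bm m \in C$. So for stationary $i$ the value $\tau_i(\bm p(\bm m))$ is constant on $C$. For moving $i$ this value is the product of the factors $g_\nu^{\llbracket P_\nu(\bm m) \rrbracket}$ over all remaining $\nu = (i,\ell)$ with $0 \le T_\nu(\bm m) < k_i$, sorted by $(T_\nu(\bm m),\ell)$. By the last item, neither this set of occurrences nor its order depends on $\bm m \in C$. Each factor is constant on $C$ in cases (a) and (b), and is an $s_\nu$-periodic function of $m_{j_\nu}$ in case (c).

Thus $\bm m \mapsto \tau(w)(\bm p(\bm m))$ agrees on $C$ with a function $f$ as in Lemma~\ref{lem:cell}, for a polynomially bounded $n$. Consequently there is a witness $\bm p(\bm m)$ such that $\bm m$ is the unique solution of a system of $|J|$ equations $\lambda_i(\bm m) = r_i$ with $\lambda_i \in \mathcal L$ and $|r_i| \le \Delta$. There are polynomially many such systems, each of constant dimension. We solve all nonsingular ones by Cramer's rule and take $\bm p(\bm m)$ as a candidate for each integer solution $\bm m$.
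\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}

Let $B$ be the kernel of $\sigma \colon W \to H$, and fix an embedding \eqref{eq:UT}. For $f \in B$ and $\bm p \in \Omega$, let $L_{\bm p}(f)$ be the logarithm of the $\UT_q(\Z)$-component of $\tau(f)(\bm p)$. This is a strictly upper triangular matrix with entries in $\frac{1}{q!}\Z$. The entries are polynomially bounded in the word length of $f$. Let $L(f) = (L_{\bm p}(f))_{\bm p \in \Omega}$. For $f,f' \in B$ and $x \in \Z$ we have
\begin{equation}\label{eq:log}
L(f^x) = x L(f), \qquad\text{and}\qquad L(f) = L(f') \implies f^{|Q|} = (f')^{|Q|}.
\end{equation}

\subparagraph{Properties (T1) and (T3).}
If $g \in W$ has finite order, then $g^e \in B$ and $L(g^e) = 0$. So $g^{e|Q|} = 1$. A power word $w$ is trivial if and only if $\sigma(w) = 1$ and $w$ has no witness. This is decidable in $\TC^0$ by Proposition~\ref{prop:witness}.

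\subparagraph{Property (T2).}
Let $u,v$ be words of infinite order in $W$ with $u^x = v^y$ and $x,y \neq 0$. Then $\sigma(u)$ and $\sigma(v)$ both have finite order or both have infinite order.

In the first case $u^e, v^e \in B$ and $xL(u^e) = yL(v^e)$. By \eqref{eq:log}, $L(u^e) \ne 0$. Let $t$ be a nonzero entry of $q!\,L(u^e)$, and let $s$ be the corresponding entry of $q!\,L(v^e)$. Then $xt = ys$, so $s \neq 0$ and $sL(u^e) = tL(v^e)$. By \eqref{eq:log} we get $u^{e|Q|s} = v^{e|Q|t}$, and these exponents are polynomially bounded.

In the second case, Lemma~\ref{lem:two} gives polynomially bounded $s,t \neq 0$ with $f = u^s v^{-t} \in B$. The element $u^x = v^y$ commutes with $u$ and $v$, and hence with $f$. Suppose that $f$ has a witness $\bm p$. By \eqref{eq:conj}, $\sigma(u)^{xk} \bm p$ is then a witness for every $k \in \Z$. So for every $k$, some entry of this tuple is among the finitely many cursor positions of the word $f$. This is impossible, since $\sigma(u)$ has infinite order. Hence $u^s = v^t$.

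\subparagraph{Property (T4).}
Let $u_1, \dots, u_r$ be independent words over $W$, and assume that $u_1^{x_1} \cdots u_r^{x_r} = w$. As (T3) holds for $W$, it suffices to compute polynomially many candidates that include $(x_1, \dots, x_r)$. The following cases can be told apart in $\TC^0$, because $H$ is tame.

\medskip\noindent\emph{Case 1: all $\sigma(u_i)$ have finite order.}
We try all residues of the $x_i$ modulo $e$, and move the corresponding powers of $u_1$ and $u_r$ to the right-hand side. After replacing $u_i$ by $u_i^e$, we may assume that $u_i \in B$, and so $w \in B$. By \eqref{eq:log} and independence, the vectors $L(u_i)$ are linearly independent over $\Q$. Since $r \le 2$, there are $\bm p, \bm p' \in \Omega$ such that the block diagonal matrices $X_i = \mathrm{diag}(L_{\bm p}(u_i), L_{\bm p'}(u_i))$ are linearly independent. We may assume that every entry of $\bm p$ and $\bm p'$ is $\infty$ or a cursor position of one of the words $u_i$. So we can try all such pairs.

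Let $X = \mathrm{diag}(L_{\bm p}(w), L_{\bm p'}(w))$. We compute $X$ and the $X_i$ in $\TC^0$ from the power words given by Proposition~\ref{prop:witness}(i). Here powers of unitriangular matrices are given by the binomial formula, and a product $\prod_i (I + A_i)$ in $\UT_q(\Z)$ expands into polynomially many products of fewer than $q$ of the matrices $A_i$.

If $r = 1$, then $X = x_1X_1$ determines $x_1$. If $r = 2$, let $\mathfrak g$ be the nilpotent rational Lie algebra generated by $X_1$ and $X_2$. The Baker--Campbell--Hausdorff formula gives
\[ X \in x_1X_1 + x_2X_2 + [\mathfrak g,\mathfrak g]. \]
A nilpotent Lie algebra is generated by any set that spans it modulo its derived algebra. Since $\dim \mathfrak g \ge 2$, one element cannot generate $\mathfrak g$. So $X_1,X_2$ are linearly independent modulo $[\mathfrak g,\mathfrak g]$. The latter space is spanned by a constant number of iterated brackets of $X_1$ and $X_2$. Thus $x_1$ and $x_2$ are determined by a linear system of constant dimension, which we solve in $\TC^0$.

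\medskip\noindent\emph{Case 2: the $\sigma(u_i)$ are independent.}
We apply $\sigma$ to the equation and use (T4) for $H$.

\medskip
This settles $r = 1$. In the remaining cases $r = 2$, and it is enough to find candidates for one of $x_1,x_2$. The other one is then obtained from the case $r = 1$.

\medskip\noindent\emph{Case 3: exactly one $\sigma(u_i)$ has finite order.}
Say this is $\sigma(u_1)$; the other case is symmetric. We have $\sigma(u_2)^{x_2} = \sigma(u_1^{-a} w)$ for some $a \in [0,e)$. So (T4) for $H$ gives at most $e$ candidates for $x_2$.

\medskip\noindent\emph{Case 4: $\sigma(u_1)$ and $\sigma(u_2)$ have infinite order and are commensurable.}
We compute polynomially bounded $s,t \neq 0$ such that $u = u_1^s$ and $v = u_2^t$ satisfy $\sigma(u) = \sigma(v)$. The word $f = uv^{-1}$ lies in $B$, and $f \neq 1$ by independence. Write $x_1 = a + sx$ and $x_2 = b + ty$ with $a \in [0,|s|)$ and $b \in [0,|t|)$. We try all $a,b$. For the right choice, the power word $w_1 = u_1^{-a} w u_2^{-b}$ equals $u^x v^y$. Hence
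\[ w_2 := u\, w_1\, v^{-1} w_1^{-1} = u^{x+1} v^{y-1} v^{-y} u^{-x} = u^x f u^{-x}. \]
Proposition~\ref{prop:witness} gives a witness $\bm p$ for the power word $w_2$. By \eqref{eq:conj}, $\sigma(u)^{-x} \bm p$ is a witness for $f$. So $\sigma(u)^x = p_j h^{-1}$ for some entry $p_j \neq \infty$ and some cursor position $h$ of $f$. Solving these equations in $H$ for all $j$ and $h$ gives the candidates for $x$, and thus for $x_1$. \qed

\section{Wreath products with non-nilpotent left factors}

We now prove Theorems~\ref{thm:lower} and~\ref{thm:lamplighter}. Both proofs construct products of periodic functions, so we first translate such products into our two problems.

\subsection{From periodic functions to power words and knapsack}

A periodic function $f \colon \Z \to G^D$ is given by a period $\pi$, not necessarily minimal, and words for $f(0), \dots, f(\pi-1)$. Part (i) of the next lemma follows a construction from \cite{LW19}. Part (ii) adapts the pebble technique of \cite{FGLZ20}.

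\begin{lemma}\label{lem:translate}
Let $G \neq 1$ be a f.g.~group. Given $D$ in unary and periodic functions $f_1, \dots, f_m \colon \Z \to G^D$, the following can be computed in polynomial time.
\begin{enumerate}[(i)]
\item A power word over $G \wr \Z$ that is trivial if and only if $f_1 \cdots f_m$ is trivial.
\item For a given set $S \subseteq [1,m]$ such that $\prod_{i \in S} f_i$ is trivial: a knapsack expression over $G \wr \Z$ that has a solution if and only if, for some $x \in \N$, the function
\[ \Phi_x(s) = \prod_{i=1}^m f_i(s + \llbracket i \in S \rrbracket x) \]
is trivial on $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ generate $\Z$. For any $D'$, the group $G^{D'} \wr \Z$ embeds into $G \wr \Z$: map $t$ to $t^{D'}$, and an element $a$ of the $i$-th factor to $t^i a t^{-i}$ \cite{FGLZ20}. So we may work in $G^{D'} \wr \Z$ for polynomially bounded $D'$. Let $\pi_i$ be the given period of $f_i$, and put $U_i = f_i(0)\,t\,f_i(1)\,t \cdots f_i(\pi_i - 1)\,t$.

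For (i), let $M = \pi_1 \cdots \pi_m$. The power word $\prod_i U_i^{M/\pi_i} t^{-M}$ represents the function that equals $f_1 \cdots f_m$ on $[0,M)$ and is trivial elsewhere.

For (ii), we append for each $i \in S$ a trivial function with period $\pi_i$, whose index is not in $S$. So we may assume that every period occurs at an index in $\bar S = [1,m] \setminus S$. Take $D' = D + 2m$, and choose nontrivial elements $\alpha_1, \beta_1, \dots, \alpha_m, \beta_m$, one from each new factor. Put $A_I = \prod_{i \in I} \alpha_i^{-1}$ and $B_I = \prod_{i \in I} \beta_i^{-1}$, and define
\[ E = A_S\, t^x A_{\bar S}\, t\, t^y B_{\bar S}\, t^z B_S \cdot \prod_{i=1}^m \Big( (t^{-1})^{z_i} \alpha_i\, U_i^{y_i} \beta_i \Big) \cdot (t^{-1})^{z_0}. \]
The new coordinates are trivial if and only if each $\alpha_i$ and $\beta_i$ is placed at the same position as its inverse. This means that $U_i^{y_i}$ writes exactly onto $[0,x+y+z]$ if $i \in S$, and exactly onto $[x,x+y]$ if $i \in \bar S$. In that case the $G^D$-value at position $x+s$ is $\Phi_x(s)$ for $s \in [0,y]$. At all other positions it is trivial, by the assumption on $S$.

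In a solution, $y+1$ is therefore a positive multiple of all periods, and $\Phi_x$ is trivial on $[0,y]$. So $\Phi_x$ is trivial. Conversely, let $\Phi_x$ be trivial. Choose $y,z \in \N$ such that $y+1$ and $x+y+z+1$ are multiples of all periods. Then we can choose $y_i, z_i \in \N$ such that each $U_i^{y_i}$ writes onto its interval and the cursor ends at $0$. This is a solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use a nested commutator as a conjunction, as in \cite{Wei20,IKKW}. A commutator with $k$ arguments has length $2^{\Theta(k)}$, so we must compress the formula into $\Oh(\sqrt n)$ periodic conditions. For this we use the classical routing argument for switching networks \cite{Ben65}.

\begin{lemma}\label{lem:routing}
Every permutation of $[1,q]^r$ is a product of $2r-1$ permutations, each of which changes only one fixed coordinate. For fixed $r$ they can be computed in polynomial time.
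\end{lemma}

\begin{proof}
The case $r=1$ is trivial. Let $r > 1$ and $Y = [1,q]^{r-1}$. Form the bipartite multigraph on two copies of $Y$ with an edge from $b$ to $b'$ for each assignment $(a,b) \mapsto (a',b')$ of the permutation. It is $q$-regular. By K\H{o}nig's theorem it has a proper edge coloring with colors $[1,q]$, which is found by repeated matching. If $\chi$ denotes the color of the edge, then
$(a,b) \mapsto (\chi,b) \mapsto (\chi,b') \mapsto (a',b')$
is a factorization into three permutations. The middle one consists of a permutation of $Y$ for each $\chi$. We factorize these recursively. The sequence of changed coordinates is $2, \dots, r, \dots, 2$ for all $\chi$, so the factorizations can be combined.
\end{proof}

\begin{lemma}\label{lem:sets}
From a 3-CNF formula $\varphi$ with $n$ clauses one can compute in time $2^{\Oh(\sqrt n)}$ periodic sets $P_1, \dots, P_k \subseteq \Z$, with $k = \Oh(\sqrt n)$ and periods $2^{\Oh(\sqrt n)}$, such that $\varphi$ is satisfiable if and only if $P_1 \cap \dots \cap P_k \neq \emptyset$.
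\end{lemma}

\begin{proof}
Let $q$ be the least multiple of $3$ with $q^4 \ge 3n$. A \emph{row} of $[1,q]^4$ is a line parallel to the first axis. Place the occurrences of variables in $\varphi$ at distinct points of $[1,q]^4$ such that each clause lies within one row. Let $\pi$ be a permutation that cyclically permutes the occurrences of each variable and fixes the unused points. Then $\varphi$ is satisfiable if and only if some $y_0 \colon [1,q]^4 \to \{0,1\}$ with $y_0 = y_0 \circ \pi$ satisfies all clauses.

Write $\pi = \pi_1 \circ \dots \circ \pi_7$ as in Lemma~\ref{lem:routing}. We now ask for maps $y_0, \dots, y_6$ such that $y_0$ satisfies all clauses and $y_i = y_{i-1} \circ \pi_i$ for $i \in [1,7]$, where $y_7$ stands for $y_0$. For each $i$, the cube splits into $q^2$ planes that are invariant under $\pi_i$ and consist of $q$ rows each. So the $i$-th equation splits into $q^2$ conditions, each involving $q$ rows of $y_{i-1}$ and $q$ rows of $y_i$. The clauses give $q^2$ further conditions, each involving $q$ rows of $y_0$. In total there are $k = 8q^2$ conditions.

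Assign the first $7q^3$ primes to the rows of $y_0, \dots, y_6$. The modulus of a row is the least power of its prime that is at least $2^q$. It has size $2^{\Oh(q)}$. An integer $s$ encodes maps $y_0, \dots, y_6$ as follows: the content of a row is given by the last $q$ binary digits of the remainder of $s$ modulo the modulus of that row. By the Chinese remainder theorem, every tuple of maps is encoded by some $s$. Let $P_i$ be the set of integers that satisfy the $i$-th condition. A product of at most $2q$ moduli is a period of $P_i$, and this product is $2^{\Oh(q^2)} = 2^{\Oh(\sqrt n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Sigma$ generate $G$, and take $P_1, \dots, P_k$ from Lemma~\ref{lem:sets}. Put $D = |\Sigma|^k$ and index the factors of $G^D$ by $\Sigma^k$. Let $g_i \in G^D$ have the entry $a_i$ in the factor $(a_1, \dots, a_k)$. Since $\gamma_k(G) \neq 1$, some commutator $[a_1, \dots, a_k]$ of generators is nontrivial. So $[g_1, \dots, g_k] \neq 1$.

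Let $f_i(s) = g_i^{\llbracket s \in P_i \rrbracket}$. A commutator with a trivial argument is trivial. Hence $[f_1, \dots, f_k](s) \neq 1$ if and only if $s \in P_1 \cap \dots \cap P_k$. Written out, $[f_1, \dots, f_k]$ is a product of at most $2^{k+1}$ functions $f_i^{\pm 1}$, and its description has size $2^{\Oh(\sqrt n)}$. Now apply Lemma~\ref{lem:translate}, with $S = \emptyset$ in part (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
We have seen that $H$ is tame, so the nilpotent case follows from Theorem~\ref{thm:transfer}. As an infinite f.g.~solvable group, $H$ has an element of infinite order. Thus $G \wr \Z \le G \wr H$. If $G$ is not nilpotent, an algorithm with running time $2^{o(\log^2 \ell)}$ and Theorem~\ref{thm:lower} would decide satisfiability in time $2^{o(n)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lamplighter}}

Let $G = \Z_p \wr \Z$, where $a$ generates $\Z_p$ and $b$ generates $\Z$. Identify the base group with the additive group of $\Z_p[X,X^{-1}]$ such that $b^k a b^{-k} = X^k$. In $G$ there is a short word that tests a counter for zero.

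\begin{lemma}\label{lem:zero-test}
Given $m$ in unary, one can compute in polynomial time a word $w(y)$ over $a$, $b$, a variable $y$ and their inverses such that $y$ has exponent sum zero, $w(1) \neq 1$, and $w(b^j) = 1$ for all $j \in [1,m]$.
\end{lemma}

\begin{proof}
Expand $P(X,Y) = \prod_{j=1}^m (Y - X^j)$ modulo $p$ as $\sum_{k,\ell} c_{k,\ell} X^k Y^\ell$ with $c_{k,\ell} \in [0,p)$. Here $k \le m^2$ and $\ell \le m$. Let $w(y) = \prod_{k,\ell} y^\ell b^k a^{c_{k,\ell}} b^{-k} y^{-\ell}$. Then $w(b^j) = P(X,X^j)$. This polynomial is zero for $j \in [1,m]$ and has constant term $1$ for $j = 0$.
\end{proof}

Let $\varphi$ be a 3-CNF formula with some existential variables. Assign the first primes to its variables, and let $r_Z$ be the prime of $Z$. An integer $s$ encodes the assignment $Z \mapsto \llbracket r_Z \mid s \rrbracket$. For a clause $C$ let $\chi_C(s) = \llbracket s \text{ violates } C \rrbracket$. For an existential variable $Z$ let $\chi_Z(s) = \llbracket r_Z \nmid s \rrbracket$. These functions have polynomially bounded periods. Let $m$ be their number, and put
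\[ n_x(s) = \sum_C \chi_C(s) + \sum_{Z \text{ existential}} \chi_Z(s+x) \in [0,m]. \]
Then $n_x(s) = 0$ if and only if $s$ satisfies $\varphi$ and $s \equiv -x \pmod{r_Z}$ for all existential $Z$. By the Chinese remainder theorem, $n_x$ has no zero if and only if the assignment of the existential variables encoded by $x$ has no satisfying extension. Every assignment is encoded by some $x \in \N$.

In the word $w(y)$ from Lemma~\ref{lem:zero-test}, replace $y$ by the product of all functions $b^{\chi_C}$ and $b^{\chi_Z}$, and $y^{-1}$ by the product of their inverses. Regard the other letters as constant functions. This gives a product of polynomially many periodic functions. Let $S$ be the set of positions of the factors $b^{\pm\chi_Z}$. These factors commute and $y$ has exponent sum zero, so their product is trivial. In the notation of Lemma~\ref{lem:translate}(ii) we have $\Phi_x(s) = w(b^{n_x(s)})$. So $\Phi_x$ is trivial if and only if $n_x$ has no zero. Hence $\KP(G \wr \Z)$ is $\Sigma_2^p$-hard. Without existential variables, Lemma~\ref{lem:translate}(i) shows in the same way that $\PowWP(G \wr \Z)$ is $\coNP$-hard.

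For the upper bounds we use the standard embedding of $G \wr \Z$ into Thompson's group $V$, which is defined in the next section. The group $V$ contains $\Z_p$, as a cyclic permutation of $p$ cylinders. Let $t \in V$ have the table $00 \mapsto 0$, $01 \mapsto 10$, $1 \mapsto 11$. The images of the cylinder $01\{0,1\}^\omega$ under the powers of $t$ are pairwise disjoint. So for each $K \le V$, a copy of $K$ acting on this cylinder generates together with $t$ the group $K \wr \Z$. Thus $G \wr \Z \le V$, and the upper bounds follow from \eqref{eq:V-coNP} below and Theorem~\ref{thm:thompson}. \qed

\section{Exponent equations in Thompson's groups}

Thompson's group $V$ acts on $\{0,1\}^\omega$ from the right. An element is given by a \emph{table} $\kappa_i \mapsto \kappa_i'$ ($i \in [1,m]$), which is a bijection between two finite complete prefix codes. It maps $\kappa_i \xi$ to $\kappa_i' \xi$. The groups $F \le T$ are f.g.~subgroups of the f.g.~group $V$ \cite{CFP96}. A product of tables of sizes $m$ and $m'$ has a table of size at most $m+m'$. So a word of length $n$ has a table of size $\Oh(n)$.

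The group $V$ is co-context-free \cite{LS07}, and the power word problem of every co-context-free group is in $\coNP$ \cite{FGLZ20}. Hence
\begin{equation}\label{eq:V-coNP}
\PowWP(V) \in \coNP .
\end{equation}
It remains to bound the size of solutions. We will describe the solution set by linear inequalities and congruences. The description may be very large, and exponentially many different moduli could have a doubly exponential least common multiple. The main point is that all moduli can be chosen to divide a single number of exponential size.

For finite words $\pi,\pi'$ we will use the following fact:
\begin{equation}\label{eq:tails}
\pi 0^\omega = \pi' 0^\omega \text{ and } \pi 1^\omega = \pi' 1^\omega \implies \pi = \pi'.
\end{equation}
We say that $g \in V$ \emph{sends} $\pi$ to $\pi'$ if $(\pi\xi)g = \pi'\xi$ for all $\xi \in \{0,1\}^\omega$. By \eqref{eq:tails}, for a given $g$ each of the two words determines the other. Positions in words are counted from $0$.

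\subsection{Powers of a single element}

A \emph{rule} is a tuple $(\alpha,\gamma,\alpha',\beta,\delta,\beta',T_0,T_1,T_2)$ of six finite binary words and three natural numbers such that
\begin{itemize}
\item $\gamma = \eps$ if and only if $T_1 = 0$, and $\delta = \eps$ if $T_2 = 0$;
\item if $T_1, T_2 > 0$, then $\alpha'$ is not a prefix of $\gamma^\omega$.
\end{itemize}
Its \emph{size} is the sum of the six lengths and the three numbers. Its \emph{moduli} are the nonzero numbers among $|\gamma|, |\delta|, T_1, T_2$. For $x \in \N$, an \emph{$x$-instance} of the rule is a pair
\[ (\alpha\gamma^y\alpha',\ \beta\delta^z\beta') \qquad \text{with } y,z \in \N \text{ and } x = T_0 + T_1y + T_2z, \]
where we require $y = 0$ if $T_1 = 0$, and $z = 0$ if $T_2 = 0$. We call $y,z$ its \emph{parameters}.

The next lemma is a quantitative form of the known dynamics of $V$, in which points travel from repelling to attracting periodic orbits \cite{Bri04}. As in \cite{LS07}, we treat a word as a stack.

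\begin{lemma}\label{lem:rules}
Let $u \in V$ have a table of size $m \ge 2$. There is a finite set of rules of size $m^{\Oh(m)}$, with $\Oh(m)$ different moduli in total, such that for every $x \in \N$:
\begin{enumerate}[(i)]
\item if $(\pi,\pi')$ is an $x$-instance of one of the rules, then $u^x$ sends $\pi$ to $\pi'$;
\item every infinite word begins with the left side of an $x$-instance of one of the rules.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa_i \mapsto \kappa_i'$ be the table. Its words are shorter than $m$. Let $P$ be the set of the $m-1$ proper prefixes of the $\kappa_i$. Every finite word outside $P$ has a unique form $\kappa_i\zeta$, and a \emph{step} replaces it by $\kappa_i'\zeta$. No step is possible from a word in $P$. We write $\pi \Rightarrow^T \pi'$ if $T$ steps lead from $\pi$ to $\pi'$. In that case $u^T$ sends $\pi$ to $\pi'$, and $\pi\zeta \Rightarrow^T \pi'\zeta$ for all $\zeta$.

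We define a partial deterministic automaton with state set $P$ and initial state $\eps$. Let $p \in P$ and $a \in \{0,1\}$. If $pa \Rightarrow^T p'$ for some $p' \in P$, there is an $a$-transition from $p$ to $p'$ with \emph{time} $T$. Otherwise $pa$ admits infinitely many steps, and we call it an \emph{exit}. If $\pi$ labels a path from $\eps$ to $p$ with total time $T$, then $\pi \Rightarrow^T p$. A transition with time $0$ makes the state longer, so every cycle has positive time.

\medskip\noindent\emph{Times.}
If $pa \notin P$, then $pa = \kappa_i$ for some $i$, and one step gives $\kappa_i'$. Suppose that $pa$ is a transition with time $T > 0$. Then the automaton meets no exit when it reads $\kappa_i'$ from $\eps$. So $\kappa_i'$ labels a path with fewer than $m$ transitions and total time $T-1$. If we list the fewer than $2m$ transitions by increasing time, it follows inductively that the $j$-th one has time at most $m^j$. So all times are at most $\Theta := m^{2m}$.

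\medskip\noindent\emph{Exits.}
If $\eta = \kappa_i$ is an exit, then reading $\kappa_i'$ from $\eps$ must lead to an exit $\eta'$. Thus $\eta \Rightarrow^T \eta'\zeta$ with $1 \le T \le m\Theta$ and $|\zeta| \le m$. There are fewer than $2m$ exits. Iterating the map $\eta \mapsto \eta'$ from any exit $\eta_0$, we reach an exit $\eta$ on a cycle of this map. This gives
\begin{equation}\label{eq:lasso}
\eta_0 \Rightarrow^{T'} \eta\beta' \quad\text{and}\quad \eta \Rightarrow^{T_2} \eta\delta
\end{equation}
with $T_2 \ge 1$, $T',T_2 \le 2m^2\Theta$ and $|\beta'|,|\delta| \le 2m^2$. The pair $(\delta,T_2)$ depends only on $\eta$.

\medskip\noindent\emph{Paths.}
Two paths from $\eps$ with the same end state $p$ and the same time $T$ have the same label, because $u^T$ sends both labels to $p$. We draw two conclusions.

First, each reachable state $p$ lies on at most one simple cycle. Let $\alpha$ lead from $\eps$ to $p$, and let $\gamma,\tilde\gamma$ be simple cycles at $p$ with times $T_1,\tilde T_1$. Then $\alpha\gamma^{\tilde T_1} = \alpha\tilde\gamma^{T_1}$. Looking at the first return to $p$, we get $\gamma = \tilde\gamma$.

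Second, every path from $\eps$ has a label $\alpha\gamma^y\alpha''$ with $|\alpha|,|\gamma| \le m$ and $|\alpha''| < 2m$, where $\gamma$ is empty or a simple cycle. For a simple path take $\gamma = \eps$ and $y=0$. Otherwise let $\alpha\gamma$ be the label up to the first repetition of a state, where $\gamma$ is the cycle, and choose $y$ maximal. If $|\alpha''| \ge 2m$, then $\alpha'' = \alpha_1\tilde\gamma\alpha_2$ with $|\alpha_1| \ge m$ and a cycle $\tilde\gamma$. Let $T_1,\tilde T_1 \ge 1$ be the times of $\gamma,\tilde\gamma$. Then $\alpha\gamma^{\tilde T_1}\alpha_1 = \alpha\alpha_1\tilde\gamma^{T_1}$. So $\alpha_1$ begins with $\gamma$, contradicting the maximality of $y$.

\medskip\noindent\emph{Rules.}
Let $\xi \in \{0,1\}^\omega$ and $x \in \N$. Take the longest prefix of $\xi$ that labels a path from $\eps$ with time at most $x$. Write it as $\alpha\gamma^y\alpha''$ and its time as $\bar T + T_1y$, where $T_1$ is the time of $\gamma$. Let $p$ be its end state and $a$ the next letter of $\xi$. Put $\alpha' = \alpha''a$ and $r = x - \bar T - T_1y$. For all $y' \in \N$ we have $\alpha\gamma^{y'}\alpha' \Rightarrow^{\bar T + T_1y'} pa$. Moreover, $pa$ is an exit or a transition with time greater than $r$.

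If $r \le 2m^2\Theta$, let $pa \Rightarrow^r \beta$ and take the rule $(\alpha,\gamma,\alpha',\beta,\eps,\eps,\bar T + r,T_1,0)$. Otherwise $\eta_0 = pa$ is an exit. With the notation of \eqref{eq:lasso}, write $r = T' + T_2z + r'$ with $r' \in [0,T_2)$, and let $\eta \Rightarrow^{r'} \beta$. Then $pa \Rightarrow^{T' + T_2z' + r'} \beta\delta^{z'}\beta'$ for all $z' \in \N$. We take the rule $(\alpha,\gamma,\alpha',\beta,\delta,\beta',\bar T + T' + r',T_1,T_2)$. If $\gamma \neq \eps$, then $\alpha'$ is not a prefix of $\gamma^\omega$, because reading $\alpha\alpha'$ leads to an exit and reading $\alpha\gamma^\omega$ does not.

In both cases the rule satisfies (i) for all exponents, and it has an $x$-instance whose left side is a prefix of $\xi$. All these rules have size $m^{\Oh(m)}$, so there are finitely many. Their moduli come from at most $m$ simple cycles and at most $2m$ exits.
\end{proof}

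From now on we fix non-empty words $u_1, \dots, u_d$ over the generators of $V$, of total length at most $n$, and for each $u_i$ a set of rules as in Lemma~\ref{lem:rules}. We also fix a common multiple $M \ge 2$ of all moduli that exceeds the sizes of all rules. We can choose $M \le 2^{\Oh(n^2 \log n)}$.

To see whether a product of powers is trivial, it is enough to apply it to words with a single parameter.

\begin{lemma}\label{lem:test}
We have $u_1^{x_1} \cdots u_d^{x_d} \neq 1$ if and only if there are $i \in [1,d]$, the left side $\rho$ of an $x_i$-instance of a rule for $u_i$, and $a \in \{0,1\}$ such that
$u_i^{x_i} \cdots u_d^{x_d} u_1^{x_1} \cdots u_{i-1}^{x_{i-1}}$ moves $\rho a^\omega$.
\end{lemma}

\begin{proof}
The second product is conjugate to $g = u_1^{x_1} \cdots u_d^{x_d}$, which gives one direction. Now suppose that $g$ moves $\xi_0$, and let $\xi_i = \xi_{i-1} u_i^{x_i}$. Choose an $x_i$-instance $(\rho_i,\rho_i')$ for $u_i$ such that $\xi_{i-1}$ begins with $\rho_i$. For a sufficiently long prefix $\pi_0$ of $\xi_0$ there are finite words $\pi_i,\zeta_i$ with
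\[ \pi_{i-1} = \rho_i\zeta_i \quad\text{and}\quad \pi_i = \rho_i'\zeta_i \qquad (i \in [1,d]). \]
These equations imply that $g$ sends $\pi_0$ to $\pi_d$, so $\pi_0 \neq \pi_d$. If all $\zeta_i$ are non-empty, then all $\zeta_i$ and $\pi_i$ end with the same letter. Deleting it preserves the equations and $\pi_0 \neq \pi_d$. So we may assume that $\zeta_i = \eps$ for some $i$. By \eqref{eq:tails}, $g$ moves $\pi_0a^\omega$ for some $a$. Hence the conjugate in the statement moves $\pi_{i-1}a^\omega = \rho_ia^\omega$.
\end{proof}

\subsection{Applying rules symbolically}

We consider affine functions $\ell$ with rational coefficients in the variables $\bm x = (x_1, \dots, x_d)$ and $y$. The \emph{slope} of $\ell$ is the coefficient of $y$. For $k \ge 1$ we call $\ell$ \emph{$k$-small} if all coefficients of $M^k\ell$, including the constant term, are integers of absolute value at most $M^{2k}$. It is \emph{$k$-good} if, in addition, the slope of $M^k\ell$ is zero or divides $M^{2k}$.

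The variables and the integers in $[-M,M]$ are $1$-good, and $k$-good functions are $(k+1)$-good. Each of the following operations turns $k$-good functions into a $(k+1)$-good function:
\begin{itemize}
\item multiplication or division by a divisor of $M$;
\item addition or subtraction, if one of the two operands or the result has slope zero.
\end{itemize}

A \emph{$k$-region} is a subset of $\N^{d+1}$ defined by prescribing the residues of all variables modulo $M^{k+1}$ and by finitely many inequalities $\ell \ge 0$ or $\ell > 0$ with $k$-good $\ell$. A non-empty intersection of two $k$-regions is a $k$-region, and a $k$-region splits into finitely many $(k+1)$-regions. The values of a $k$-small function on a $k$-region differ by multiples of $M$. So the function is either nowhere an integer there, or it is everywhere an integer with a constant residue modulo $M$.

A \emph{$k$-pattern} on a region $A$ is a family of infinite words $\xi(\bm x,y)$, for $(\bm x,y) \in A$, with the following description.
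\begin{itemize}
\item There are $k$-good functions $b_0 = 0, b_1, \dots, b_r$, the \emph{breakpoints}. On $A$ they take integer values and satisfy $b_0 \le b_1 \le \dots \le b_r$. Put $b_{r+1} = \infty$.
\item There are $M$-periodic functions $f_0, \dots, f_r \colon \Z \to \{0,1\}$, independent of $(\bm x,y)$, such that the letter of $\xi$ at a position $h \in [b_j,b_{j+1})$ is $f_j(h)$.
\item The slopes of $b_0, \dots, b_r$ form a sequence $0, \dots, 0, \lambda, \dots, \lambda$ for some $\lambda \in \Q$.
\end{itemize}
The last condition says that the length of at most one block depends on $y$. It will ensure that two different nonzero slopes are never added, so that all functions remain good. We do not bound $r$. In particular, a fixed finite word can be represented with one block for each letter.

\begin{lemma}\label{lem:compare}
Consider two $k$-patterns on a $k$-region $A$ whose breakpoints all have slopes in $\{0,\lambda\}$. Then $A$ splits into finitely many $(k+2)$-regions such that on each of them the order of all breakpoints is fixed and one of the following holds: the two words are always equal, or the first position where they differ is always $b+h$, for a fixed breakpoint $b$ and a fixed $h \in [0,M)$.
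\end{lemma}

\begin{proof}
Split $A$ according to the signs of the $(k+2)$-good functions $b' - b - h$, for all breakpoints $b,b'$ and $h \in [0,M]$. Consider one part. Let $b < b'$ be consecutive in the merged list of breakpoints, where $b' = \infty$ is allowed. On $[b,b')$ both words follow fixed $M$-periodic functions. So if they differ on this interval, then they differ among its first $\min(M,b'-b)$ positions. This number and $b \bmod M$ are constant on the part. Hence it does not depend on $(\bm x,y)$ whether they differ on the interval, nor at which offset they first do so.
\end{proof}

\begin{lemma}\label{lem:step}
There is an absolute constant $C$ with the following property. Let $\xi$ be a $k$-pattern on a $k$-region $A$, and consider a rule for $u_i$. At each point of $A$, at most one choice of parameters gives an $x_i$-instance of this rule whose left side is a prefix of $\xi$. Moreover, $A$ splits into finitely many $(k+C)$-regions, on each of which one of the following holds.
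\begin{enumerate}[(i)]
\item There is no such instance at any point.
\item There is such an instance at every point. Its parameters are given by $(k+C)$-good functions $y',z'$. If we write $\xi = \alpha\gamma^{y'}\alpha'\zeta$, then $\zeta$ and $\beta\delta^{z'}\beta'\zeta$ are $(k+C)$-patterns.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_j$ be the breakpoints of $\xi$, with slopes $0, \dots, 0, \lambda, \dots, \lambda$. We first find the only possible value of $y'$. If $T_1 = 0$, it is $y' = 0$. If $T_1 > 0 = T_2$, it is $y' = (x_i - T_0)/T_1$. Now let $T_1,T_2 > 0$. By the definition of a rule, there is a first position $h_0 < |\alpha'|$ at which $\alpha'$ differs from $\gamma^\omega$. If $\xi$ begins with $\alpha\gamma^{y'}\alpha'$, then $\xi$ first differs from $\alpha\gamma^\omega$ at position $|\alpha| + |\gamma|y' + h_0$. The word $\alpha\gamma^\omega$ is a pattern with constant breakpoints, since $|\gamma|$ divides $M$. We compare it with $\xi$ by Lemma~\ref{lem:compare}. On a part where the words are equal, (i) holds. On any other part we must have
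\begin{equation}\label{eq:yprime}
y' = (b + h - |\alpha| - h_0)/|\gamma|
\end{equation}
for a fixed breakpoint $b$ and a fixed $h \in [0,M)$.

The only possible value of $z'$ is $0$ if $T_2 = 0$, and $(x_i - T_0 - T_1y')/T_2$ otherwise. We split according to whether $y',z' \in \N$. If $T_1 = T_2 = 0$, we also split according to whether $x_i = T_0$. Where one of these conditions fails, (i) holds.

On the other parts let $L = |\alpha\alpha'| + |\gamma|y'$, which has slope $0$ or $\lambda$. The word $\alpha\gamma^{y'}\alpha'0^\omega$ is a pattern with slopes in $\{0,\lambda\}$ and last breakpoint $L$. We compare it with $\xi$ by Lemma~\ref{lem:compare}, and then split according to whether there is a difference before position $L$. If there is one, (i) holds. Otherwise $\xi = \alpha\gamma^{y'}\alpha'\zeta$ on the whole part.

As breakpoints of $\zeta$ we take $0$ and the functions $b_j - L$ with $b_j > L$. As breakpoints of $\beta\delta^{z'}\beta'\zeta$ we take $0, \dots, |\beta|$, then $|\beta| + |\delta|z' + h'$ for $h' \in [0,|\beta'|]$, and then the breakpoints of $\zeta$ increased by $|\beta\beta'| + |\delta|z'$. All shifts have constant residues modulo $M$, and $\delta$ is empty or has a length dividing $M$. So the blocks follow fixed $M$-periodic functions. It remains to check the slopes.

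If $L$ has slope $0$, then so do $y'$ and $z'$. The new breakpoints have slope $0$ and the old ones keep their slopes, so both words are patterns. Now let $L$ have slope $\lambda \neq 0$. Then $y'$ is given by \eqref{eq:yprime}, and $b$ is a breakpoint of $\xi$ with slope $\lambda$. We have $L = b + h + |\alpha'| - h_0 > b$. So every $b_j > L$ comes after $b$ in the list and has slope $\lambda$. Hence all breakpoints of $\zeta$ have slope $0$. In $\beta\delta^{z'}\beta'\zeta$, the breakpoints $0, \dots, |\beta|$ have slope $0$, and all later ones have the slope of $|\delta|z'$. Again both words are patterns.

Every function used in this proof is obtained from the $b_j$, the variable $x_i$ and integers in $[-M,M]$ by a bounded number of the two operations listed above. This gives the constant $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thompson}}

\begin{proposition}\label{prop:definable}
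The set $\{ \bm x \in \N^d \mid u_1^{x_1} \cdots u_d^{x_d} = 1 \}$ is defined by a Boolean combination of linear inequalities with integer coefficients and constant terms of absolute value $M^{\Oh(d)}$, and of linear congruences whose moduli divide a power $M^{\Oh(d)}$ of $M$.
\end{proposition}

\begin{proof}
We describe the complement, using Lemma~\ref{lem:test}. Fix $i$, a rule for $u_i$ and a letter $a$. Consider the points $(\bm x,y)$ such that $y$ is the first parameter of an $x_i$-instance of this rule. They form a finite union of $\Oh(1)$-regions, on which $\xi_0 = \alpha\gamma^y\alpha'a^\omega$ is an $\Oh(1)$-pattern.

We apply the $d$ factors of $u_i^{x_i} \cdots u_d^{x_d} u_1^{x_1} \cdots u_{i-1}^{x_{i-1}}$ one after another. For each factor, we apply Lemma~\ref{lem:step} to the current pattern separately for each of its rules, and take the common refinement of the resulting partitions. By Lemma~\ref{lem:rules}, on each non-empty part some rule is in case (ii), and it yields the image of the current pattern. So $k$ increases by $C$ for each factor. In the end we have finitely many $\Oh(d)$-regions, on each of which the image $\xi_d$ of $\xi_0$ is an $\Oh(d)$-pattern.

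The slopes of $\xi_0$ and $\xi_d$ may differ, so Lemma~\ref{lem:compare} does not apply to this pair. Instead we apply Lemma~\ref{lem:step} to $\xi_d$ and the rule fixed at the start. In case (ii) we also compare $\zeta$ with $a^\omega$ by Lemma~\ref{lem:compare}. By the uniqueness of the parameters, $\xi_d = \xi_0$ holds if and only if we are in case (ii), $\zeta = a^\omega$ and $y' = y$. So on each final region, $\xi_d \neq \xi_0$ is equivalent to $\theta \neq 0$, where $\theta$ is either the constant $1$ or $y' - y$. Hence the complement of the solution set is a finite union of sets
\begin{equation}\label{eq:projection}
\{ \bm x \mid \exists y \colon (\bm x,y) \in A \text{ and } \theta(\bm x,y) \neq 0 \},
\end{equation}
where $A$ is a $K$-region, $\theta$ is $K$-small (but perhaps not good), and $K = \Oh(d)$.

We eliminate $y$ by test points, as in Cooper's procedure \cite{Coo72}. For fixed $\bm x$, the set $Y = \{ y \mid (\bm x,y) \in A \}$ is the intersection of a real interval with a residue class modulo $M^{K+1}$. An affine function of $y$ with two zeros is identically zero. So if $\theta(\bm x,\cdot)$ is nonzero somewhere on $Y$, then it is nonzero at the least or at the second least element of $Y$. These elements lie at most $2M^{K+1}$ above the lower end of the interval.

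The lower end comes from $y \ge 0$ or from one of the good inequalities defining $A$. So it has the form $\ell(\bm x)/q$, where $q > 0$ divides $M^{2K}$ and $\ell$ is an affine function with integer coefficients of absolute value at most $M^{2K}$. The quantifier in \eqref{eq:projection} can therefore be replaced by a finite disjunction over the terms
\[ y = (\ell(\bm x) + h)/q, \qquad h \in [0,2qM^{K+1}]. \]
After substituting such a term and clearing denominators, the inequalities defining $A$ and the condition $\theta \neq 0$ have coefficients of absolute value $M^{\Oh(K)}$. The requirement that $y$ is an integer with the prescribed residue becomes a congruence modulo $qM^{K+1}$. This modulus divides $M^{3K+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thompson}]
Consider a solvable system of exponent equations of total length $n$. Give each non-empty constant word a new variable as its exponent, and make all variables distinct. Record these changes by linear equations of the form $x = 1$ and $x = x'$. There are now $d \le n$ variables. Choose one number $M \le 2^{\Oh(n^2 \log n)}$ for all words in the system. By Proposition~\ref{prop:definable}, the solution set is defined by a Boolean combination of inequalities with coefficients of absolute value $M^{\Oh(n)}$ and of congruences whose moduli divide one number $M' = M^{\Oh(n)}$.

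Write a solution as $\bm r + M'\bm v$ with $\bm r \in [0,M')^d$ and $\bm v \in \N^d$. For every $\bm v' \in \N^d$, the vector $\bm r + M'\bm v'$ satisfies the same congruences. So it is a solution as soon as every inequality has the same truth value at $\bm r + M'\bm v'$ as at $\bm r + M'\bm v$. This is a solvable system of linear inequalities in $\bm v'$ with integer coefficients of absolute value $M^{\Oh(n)}$. By Lemma~\ref{lem:ilp} we obtain a solution of the exponent equations with entries at most $M^{\Oh(n^2)} \le 2^{\Oh(n^4 \log n)}$.

We can thus guess a solution in binary and verify it in $\coNP$ by \eqref{eq:V-coNP}. Hence $\ExpEq(G)$ and $\KP(G)$ are in $\Sigma_2^p$ for every f.g.~subgroup $G$ of $V$. Finally, $\KP(F)$ is $\Sigma_2^p$-hard \cite{FGLZ20}, and $F \le T \le V$.
\end{proof}

\end{document}
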